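\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[title]{appendix}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}[1][Proof]{\par\noindent{\it\bfseries #1.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbb I}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\mm}{\boldsymbol m}
\newcommand{\ff}{\boldsymbol f}
\newcommand{\FF}{\boldsymbol F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fR}{\mathfrak R}
\DeclareMathOperator{\tr}{tr}

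\begin{document}

\title{Optimal decay rates of the compressible Euler equations with
time-dependent over-damping in $\R^n$:\\ large data and weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the isentropic Euler equations in $\R^n$ with friction
$-\frac{\mu}{(1+t)^\lambda}\rho\bu$, for all $n\ge1$, $\mu>0$ and $\lambda\in[-1,0]$.
Put $\tau=(1+t)^{1+\lambda}$ if $\lambda>-1$ and $\tau=\ln(e+t)$ if $\lambda=-1$.
We prove that, in the energy norm, $\rho-1$ decays like $\tau^{-n/4}$ and $\bu$ like
$(1+t)^{\lambda}\tau^{-n/4-1/2}$ for every finite-energy weak solution which obeys the energy
inequality and has an integrable initial perturbation. The data may be arbitrarily large,
and shocks and vacuum are allowed. The leading terms are a heat kernel and its Darcy velocity,
so both rates are attained whenever the excess mass is nonzero. These rates were previously
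known for small classical solutions. The results extend to a class of dissipative solutions
which exist for all finite-energy data. For small classical solutions we also obtain the optimal
rates of the derivatives up to the top order. The main tool is a bound of the potential energy by
the kinetic energy, proved with test functions given by optimal transport in space-time.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The model and earlier work}

Consider the Cauchy problem
\begin{equation}\label{Euler}
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho\bu)=0,\\
\partial_t(\rho\bu)+\nabla\cdot(\rho\bu\otimes\bu)+\nabla p(\rho)=-b(t)\rho\bu,\\
(\rho,\bu)|_{t=0}=(\rho_0,\bu_0),
\end{cases}
\qquad b(t)=\frac{\mu}{(1+t)^\lambda},
\end{equation}
in $\R^n$, $n\ge1$, with far-field state $(1,\boldsymbol 0)$. The pressure is
$p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$, and $\mu>0$. We treat over-damping,
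$\lambda\in[-1,0)$, together with constant damping, $\lambda=0$. Diffusion takes place in the slow time
\[
\tau=\tau(t):=1+\int_0^t\frac{ds}{b(s)}\approx
\begin{cases}(1+t)^{1+\lambda},&\lambda\in(-1,0],\\ \ln(e+t),&\lambda=-1.\end{cases}
\]

For $\lambda=0$, the diffusive behavior of small smooth solutions was established by Hsiao and Liu
\cite{HL} in one dimension and by Sideris, Thomases and Wang \cite{STW} in three dimensions.
In \cite{CHTZZ} the $L^2$ norm of the data may be large, while a higher norm stays small.
For time-dependent damping the linear theory is due to Wirth \cite{W}.
Ji and Mei treated under-damping in \cite{JM1} and over-damping in \cite{JM2}.
For data small in $L^1\cap H^s$, they proved in \cite{JM2} the optimal estimates
\begin{equation}\label{rates}
\|\rho-1\|_{L^2}\lesssim\tau^{-\frac n4},\qquad
\|\bu\|_{L^2}\lesssim b^{-1}\tau^{-\frac n4-\frac12},
\end{equation}
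when $\lambda\in(-1,0)$ and $n\ge2$, and when $\lambda=-1$ and $n\ge7$.
Their optimal rates for derivatives require $\lambda>-\frac n{n+2}$.
Crin-Barat, Pan, Shou and Zhu \cite{CPSZ} obtained global existence for small data in critical
Besov spaces. Recently Crin-Barat, Shou and Zhu \cite{CSZ} proved decay and a diffusion phenomenon for a general class of
partially dissipative systems. Their work covers \eqref{Euler} for $n\ge1$ and includes $\lambda=-1$.
The data are small in $\dot B^{n/2}_{2,1}\cap\dot B^{n/2+1}_{2,1}$ and bounded in a lower norm. Their decay theorem
gives the optimal rates up to $\frac n2$ derivatives of the density and $\frac n2-1$ derivatives of the velocity.

All these results concern classical solutions close to equilibrium. Large data can produce shocks,
and then one has to work with weak solutions. In one dimension, convergence of bounded entropy
solutions to diffusive profiles is known in several settings; see \cite{HP,HMP,LX}. For $n\ge2$ we
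know of no earlier decay rate for weak solutions of \eqref{Euler}. The obstacle is that friction
dissipates only the kinetic energy. The usual way to recover the potential energy is to test the
momentum equation with $\nabla(1-\Delta)^{-1}(\rho-1)$. This pairs $\rho\bu\otimes\bu\in L^1$ with a
singular integral of $\rho-1$, which need not be bounded even when $\rho$ is.

In this paper we remove both smallness and smoothness from \eqref{rates}. We test the equations with
$\nabla\psi$, where $\psi$ solves a Monge--Amp\`ere equation in space-time. The one-sided bound
$D^2\psi\ge-\Id$ is enough, because the mass-momentum tensor is positive semidefinite.
The pairing of this tensor with a transport map is Serre's idea of compensated integrability \cite{Se}.
Optimal transport was applied to the damped Euler equations, in a different way, by Carrillo, Choi and Tse \cite{CCT}.
What we need is a localized estimate, accurate to second order around a variable background
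(Proposition \ref{pr-key}). Together with a frequency splitting in the spirit of Schonbek \cite{Sch},
it gives the optimal decay of the total energy.

The velocity in \eqref{rates} is much smaller than the total energy would indicate, by a full power of $t$
when $\lambda=-1$. To capture it we construct a smooth flow having exactly the same low frequencies as the weak solution,
an idea related to the determining modes of Foias and Prodi \cite{FP}. Proposition \ref{pr-key} and the
relative energy method \cite{D,LT} then show that the two flows approach each other exponentially fast in $\tau$.

\subsection{Reformulation and notations}

Let $\sigma=\rho-1$, $\mm=\rho\bu$, and
\[
h(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)},\qquad
h(\rho|r)=h(\rho)-h(r)-h'(r)(\rho-r)=r^\gamma h(\rho/r).
\]
For $r\in[\frac12,2]$ we have $h(\rho|r)\approx(\rho-r)^2$ if $\rho\le4$, and $h(\rho|r)\approx\rho^\gamma$
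if $\rho\ge4$. Hence, for $r,r'\in[\frac12,2]$,
\begin{equation}\label{hfacts}
\rho\lesssim1+h(\rho|r),\quad |\rho-r|\lesssim h(\rho|r)^{\frac12}+h(\rho|r),\quad
h(\rho|r')\lesssim h(\rho|r)+|r-r'|^2 .
\end{equation}
The system \eqref{Euler} can be written as
\begin{equation}\label{cons}
\partial_t\sigma+\nabla\cdot\mm=0,\qquad \partial_t\mm+\nabla\sigma+b\mm+\nabla\cdot S=0,\qquad
S:=\rho\bu\otimes\bu+(\gamma-1)h(\rho)\Id .
\end{equation}
The potential energy, twice the kinetic energy, and the total energy are
\[
H(t)=\int h(\rho),\qquad K(t)=\int\rho|\bu|^2,\qquad E=H+\tfrac12K .
\]
Note that $\|S\|_{L^1}\lesssim E$, and that $\sigma,\mm\in L^1+L^2$ when $E<\infty$.

\begin{definition}
Let the initial energy $E_0$ be finite. An \emph{admissible weak solution} is a distributional solution of
\eqref{Euler} on $[0,\infty)\times\R^n$ with $\rho\ge0$, $E\le E_0$, and
\begin{equation}\label{ei}
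E'+bK\le0\quad\text{in }\mathcal D'(0,\infty).
\end{equation}
\end{definition}
No local entropy inequality is required. We take $(\rho,\mm)$ weakly continuous in time.
Statements about weak solutions at fixed times are understood outside a null set of times, and
energies are replaced by their right-continuous representatives.

{\bf Notations.} Integrals without a domain are over $\R^n$, $\|\cdot\|$ is the $L^2$ norm, and
$\hat g(\xi)=\int e^{-ix\cdot\xi}g$. The array of $k$-th order derivatives is $D^k$, the identity matrix is $\Id$,
and $A:X=\tr(AX)$. Suprema are essential suprema. We write $d\tau=dt/b$, and often use
\[
b\ge\mu,\qquad 0\le b'\le\frac b{1+t}.
\]
When $\sigma_0=\rho_0-1\in L^1$ we put $M=\int\sigma_0$ and
\[
G(\tau,x)=(4\pi\tau)^{-\frac n2}e^{-\frac{|x|^2}{4\tau}},\qquad
\rho^*=1+MG(\tau(t),x),\qquad \bu^*=-\frac M{b(t)}\nabla G(\tau(t),x).
\]

\subsection{Main results}

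In all the theorems, $n\ge1$, $\gamma>1$, $\mu>0$ and $\lambda\in[-1,0]$ are arbitrary.

\begin{theorem}[Optimal decay of large weak solutions]\label{th-weak}
Let $(\rho,\bu)$ be an admissible weak solution with $\rho_0-1,\ \rho_0\bu_0\in L^1$. Then
\begin{equation}\label{main1}
\int h(\rho)\le C\tau^{-\frac n2},\qquad \int\rho|\bu|^2\le Cb^{-2}\tau^{-\frac n2-1},
\end{equation}
where $C$ depends only on $n,\gamma,\mu,\lambda$ and on bounds for $E_0$ and the two $L^1$ norms. As $t\to\infty$,
\begin{equation}\label{main2}
\int h(\rho|\rho^*)=o(\tau^{-\frac n2}),\qquad \int\rho|\bu-\bu^*|^2=o(b^{-2}\tau^{-\frac n2-1}),
\end{equation}
and
\begin{equation}\label{main3}
\tau^{\frac n2}\int h(\rho)\to\frac{M^2}{2(8\pi)^{n/2}},\qquad
b^2\tau^{\frac n2+1}\int\rho|\bu|^2\to\frac{nM^2}{4(8\pi)^{n/2}} .
\end{equation}
\end{theorem}

\begin{remark}
If $\gamma\ge2$, or if $\rho$ is bounded, \eqref{main2} gives $\|\rho-\rho^*\|=o(\tau^{-n/4})$.
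In particular, for $\lambda=-1$ and $M\ne0$, in every dimension and for large $t$,
\[
\|\rho-1\|\approx|\ln(e+t)|^{-\frac n4},\qquad
\|\sqrt\rho\,\bu\|\approx(1+t)^{-1}|\ln(e+t)|^{-\frac n4-\frac12}.
\]
For $\gamma<2$ finite energy does not imply $\rho-1\in L^2$, so $\int h(\rho)$ is the natural quantity.
The range $\lambda\ge-1$ is sharp: for $\lambda<-1$ no solution with $M\ne0$ decays (Remark \ref{rem-no}).
\end{remark}

\begin{theorem}[Optimal decay of derivatives for small data]\label{th-smooth}
Let $s>\frac n2+1$ be an integer. There is $\varepsilon_0>0$ such that, if
$\|(\rho_0-1,\bu_0)\|_{H^s}\le\varepsilon_0$ and $(\rho_0-1,\bu_0)\in L^1$, then \eqref{Euler} has a global $H^s$ solution, and
\begin{equation}\label{der}
\begin{cases}
\|D^k(\rho-1)\|\lesssim\tau^{-\frac n4-\frac k2},&0\le k\le s,\\
\|D^k\bu\|\lesssim b^{-1}\tau^{-\frac n4-\frac{k+1}2},&0\le k\le s-1,\\
\|\rho-1\|_{L^q}+\tau^{\frac12}\big(\|\nabla\rho\|_{L^q}+b\|\bu\|_{L^q}\big)\lesssim\tau^{-\frac n2(1-\frac1q)},&2\le q\le\infty.
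\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{prof}
\|\rho-\rho^*\|=o(\tau^{-\frac n4}),\qquad\|\bu-\bu^*\|=o(b^{-1}\tau^{-\frac n4-\frac12}).
\end{equation}
If $M\ne0$, each norm in \eqref{der} obeys the matching lower bound for large $t$.
\end{theorem}

\begin{remark}
This answers the question on derivatives left open in \cite{JM2} for $\lambda\le-\frac n{n+2}$.
At low orders it overlaps with \cite{CSZ}; the addition is the range from there up to the top order $s$.
\end{remark}

\begin{theorem}[Asymptotic regularity of weak solutions]\label{th-reg}
Let $(\rho,\bu)$ be an admissible weak solution, let $J>0$, and let $s>\frac n2+2$ be an integer.
There are $T>0$ and a pair $(\bar\rho,\bar\bu)$, with $(\bar\rho-1,\bar\bu)$ bounded in $C([T,\infty);H^s)$ and
$\frac12\le\bar\rho\le2$, such that
\begin{equation}\label{reg}
\int\big(h(\rho|\bar\rho)+\rho|\bu-\bar\bu|^2\big)\lesssim(1+t)^{-J},\qquad t\ge T.
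\end{equation}
If $\rho_0-1,\ \rho_0\bu_0\in L^1$, then $(\bar\rho,\bar\bu)$ satisfies \eqref{der} and \eqref{prof}.
\end{theorem}

For $n\ge2$ the existence of admissible weak solutions for general data is an open problem, and we do not solve it.
To obtain a statement for all data, we use dissipative solutions, as in \cite{BFH}.
A \emph{dissipative solution} satisfies \eqref{Euler} with $\nabla\cdot\fR$ added to the left side of the momentum equation.
Here $\fR(t)$ is a weakly measurable family of positive semidefinite matrix-valued measures, and there is an energy defect $\mathfrak D(t)\ge0$ with
\[
\tr\fR(t)(\R^n)\le\max\{2,n(\gamma-1)\}\,\mathfrak D(t),\qquad E+\mathfrak D\le E_0,\qquad (E+\mathfrak D)'+bK\le0 .
\]

\begin{theorem}[Arbitrary initial data]\label{th-diss}
For all finite-energy data and every $\varepsilon\in(0,1]$ there is a global dissipative solution with
\begin{equation}\label{defect}
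\mathfrak D(t)\le\vartheta(t):=\varepsilon\exp\Big(-4\int_0^tb\Big).
\end{equation}
Theorems \ref{th-weak} and \ref{th-reg} hold for every dissipative solution satisfying \eqref{defect}.
\end{theorem}

Section \ref{sec-ot} contains the transport estimate and the decay of the total energy.
Section \ref{sec-smooth} treats smooth solutions with a forcing term and proves Theorem \ref{th-smooth}.
The two are combined in Section \ref{sec-close} to prove Theorems \ref{th-reg} and \ref{th-weak}.
Theorem \ref{th-diss} is proved in Section \ref{sec-diss}. The analysis of low frequencies is in the Appendix.

\section{Optimal transport method}\label{sec-ot}

Up to Lemma \ref{le-contr}, constants depend only on $n$ and $\gamma$.
Let $d=n+1$, $z=(z_0,z')\in\R\times\R^n$, and $Q=(0,R)^d$ with $R$ a positive integer.
The letter $P$ runs over the $R^d$ unit lattice cubes of $Q$.
For a symmetric matrix $X>-\Id$, or a number $X>-1$, put
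\[
\omega(X)=\tr X-\ln\det(\Id+X)\gtrsim\min\{|X|^2,|X|\}.
\]

\subsection{Test functions and a pointwise inequality}

We use two known results on the quadratic transport distance $W_2$.

First, Talagrand \cite{T} proved $W_2^2(g\nu,\nu)\le2\int g\ln g\,d\nu$ for every probability density $g$ with
respect to the standard Gaussian measure $\nu$. The Gaussian distribution function, applied in each coordinate,
is a $1$-Lipschitz bijection sending $\nu$ to Lebesgue measure on the open unit cube. Hence, for a probability density $g$ on $P$,
\begin{equation}\label{tal}
W_2^2(g,1)\le2\int_Pg\ln g\le2\int_P(g-1)^2 .
\end{equation}

Second, let $g$ be a smooth positive function of mean $1$ on the torus $\R^d/R\mathbb Z^d$.
By Cordero-Erausquin \cite{CE}, whose regularity statement rests on Caffarelli's theory \cite{C}, the optimal map from
$g$ to $1$ is $z+\nabla\psi$ with $\psi\in C^2$ periodic, and
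\[
\Id+D^2\psi>0,\quad\det(\Id+D^2\psi)=g,\quad|\nabla\psi|\le\sqrt d\,R,\quad\int_Qg|\nabla\psi|^2=W_2^2(g,1).
\]

\begin{lemma}\label{le-test}
Let $f\in L^1(Q)$ satisfy $\inf f>0$ and $\int_Pf=1$ for every $P$. There are periodic $\psi_j\in C^2$ with
$X_j:=D^2\psi_j>-\Id$ and $|\nabla\psi_j|\le\sqrt d\,R$, such that $f_j:=\det(\Id+X_j)\ge\inf f$,
$f_j\to f$ in $L^1(Q)$ and a.e., and
\[
\limsup_{j\to\infty}\int_Qf|\nabla\psi_j|^2\le C\int_Q\omega(f-1).
\]
The constant $C$ depends only on $d$.
\end{lemma}
\begin{pf}
On a cube $P$ let $\kappa=\int_P(f-2)_+\le1$ and $g=\min\{f,2\}+\kappa$. To pass from $f$ to $g$ we need to move at most
the mass $\kappa$, so $W_2^2(f,g)\le d\kappa$. Since $(\min\{f,2\}-1)^2+(f-2)_+\lesssim\omega(f-1)$,
\eqref{tal} gives $W_2^2(f,1)\lesssim\int_P\omega(f-1)$ on $P$. Summing over $P$, we get
$W_2^2(f,1)\lesssim\int_Q\omega(f-1)$ on the torus. Let $f_j$ be periodic mollifications of $f$, and let $\psi_j$ be their
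transport potentials. Then $W_2(f_j,f)\to0$, and
$\int_Qf|\nabla\psi_j|^2\le W_2^2(f_j,1)+dR^2\|f-f_j\|_{L^1}$.
\end{pf}

For $\rho\ge0$ and $\bw\in\R^n$, define the positive semidefinite $d\times d$ matrix
\[
\cA(\rho,\bw)=\begin{pmatrix}\rho&\rho\bw^{\mathrm T}\\ \rho\bw&\rho\bw\otimes\bw+\rho^\gamma\Id\end{pmatrix}.
\]
It satisfies $\det\cA=\rho^{1+n\gamma}$, $\tr\cA=\rho+n\rho^\gamma+\rho|\bw|^2$ and $\cA(1,\boldsymbol0)=\Id$.
Given a second state $(\bar\rho,\bar\bw)$, we write
\[
\cU=\cA(\rho,\bw)-\cA(\bar\rho,\bar\bw),\qquad r=\rho/\bar\rho,\qquad h=h(r),\qquad k=\rho|\bw-\bar\bw|^2 .
\]

\begin{lemma}\label{le-point}
Let $|\bar\rho-1|+|\bar\bw|\le\delta\le\frac14$, let $X>-\Id$ be symmetric, and let $g=\det(\Id+X)$. Then
\begin{equation}\label{point}
(\cU+\Id):X+C\delta\,\omega(X)\ge\max\big\{\Gamma(r,g)-C\delta h-Ck,\ -C(1+h+k)\big\},
\end{equation}
where $\Gamma(r,g)=r^\gamma\big(1+(1-\gamma)\ln r+\ln g\big)-r$ and $\Gamma(0,g)=0$.
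\end{lemma}
\begin{pf}
We have $\cU+\Id=\cA(\rho,\bw)+O(\delta)$, $\cA:X\ge-\tr\cA$, and $|X|\lesssim1+\omega(X)$.
These give the second lower bound.

For $A\ge0$ and $y>0$, the inequality of arithmetic and geometric means and $e^x\ge1+x$ give
\begin{equation}\label{amgm}
A:(\Id+X)\ge d\,(g\det A)^{1/d}\ge y\big(d+\ln(y^{-d}g\det A)\big).
\end{equation}
We use this with $y=r^\gamma$; the case $r=0$ of the resulting inequalities is trivial.
Let $e=|r-1|+|\bw-\bar\bw|$.

Suppose $e\le\frac12$. The matrix $\cU+\Id-\cA(r,\bw-\bar\bw)$ is a smooth function of
$(\bar\rho,\bar\bw,r,\bw-\bar\bw)$. It vanishes if $(\bar\rho,\bar\bw)=(1,\boldsymbol0)$, and also if $e=0$.
It is therefore $O(\delta e)$. Moreover $e|X|\lesssim e^2+\omega(X)\lesssim h+k+\omega(X)$. By \eqref{amgm},
\[
\cA(r,\bw-\bar\bw):X\ge\Gamma(r,g)-r|\bw-\bar\bw|^2,
\]
and the first lower bound follows.

Suppose $e>\frac12$. Then $1+r+r^\gamma\lesssim h+k$. By \eqref{amgm} with $A=\cA(\rho,\bw)$,
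\[
\cA(\rho,\bw):X\ge\Gamma(r,g)-C\delta(r+r^\gamma)-2k .
\]
The remaining error is $O(\delta|X|)$, and $|X|\lesssim h+k+\omega(X)$.
\end{pf}

\subsection{Estimate of the potential energy}

Fix $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$, $|\nabla\chi|\lesssim R^{-1/2}$, and $\chi=1$ at distance at least $\sqrt R$ from $\partial Q$.

\begin{lemma}[Local estimate]\label{le-local}
Let $\rho,\bw,\bar\rho,\bar\bw$ be functions on $Q$ with $k\in L^1(Q)$ and $\operatorname{div}_z\cU=\mathcal F$.
Assume that $|\bar\rho-1|+|\bar\bw|\le\delta$ and $\int_Ph\le\delta$ for every $P$, where $\delta$ is small in terms of $n,\gamma$.
Then, with a constant independent of $R$ and $\delta$,
\begin{equation}\label{local}
\int_Qh\lesssim\int_Q\big(1-\chi+\delta+R^{-\frac12}\big)h
+R^{\frac12}\int_Q\Big(k+\frac{|\mathcal F|^2}{1+\rho}\Big)+\sum_P\Big(\int_P(\rho-\bar\rho)\Big)^2 .
\end{equation}
\end{lemma}
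\begin{pf}
{\it Step 1: The density to be transported.}
Fix $\theta\in(0,\frac12]$ with $4\theta^\gamma\le(\gamma-1)h(\frac12)$. Put
\[
\phi=\max\{r,\theta\}^\gamma,\qquad a=a_P:=\int_P\phi\ \text{ on }P,\qquad f=\phi/a .
\]
We have $|\phi-1-\gamma(r-1)|\lesssim h$, $\int_P|r-1|\lesssim(\int_Ph)^{1/2}$, and
$r-1=\rho-\bar\rho+O(\delta|r-1|)$. Therefore $(a_P-1)^2\lesssim\int_Ph\le\delta$, so that $a\in[\frac12,2]$, and
\begin{equation}\label{Sig}
\Sigma:=\sum_P(a_P-1)^2\lesssim\sum_P\Big(\int_P(\rho-\bar\rho)\Big)^2+\delta\int_Qh .
\end{equation}
Treating $r\le2$ and $r>2$ separately, we also find
\begin{equation}\label{fprop}
f\approx1+r^\gamma,\qquad\omega(f-1)\lesssim h+(a-1)^2,\qquad\int_Q\omega(f-1)\lesssim\int_Qh .
\end{equation}
Since $\ln\phi\ge\gamma\ln r$,
\[
\Gamma(r,f)-(f-1)\ge\big[r^\gamma\ln r-(r-1)\big]-(\phi-r^\gamma)(1-\ln a)+\phi\big(1-a^{-1}-\ln a\big).
\]
The bracket is at least $(\gamma-1)h$, because $r^\gamma\ln r^\gamma\ge r^\gamma-1$. The middle term vanishes unless $r<\theta$,
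and its modulus is then at most $2\theta^\gamma\le\frac{\gamma-1}2h$. Hence
\begin{equation}\label{coer}
\Gamma(r,f)-(f-1)\ge\tfrac{\gamma-1}2h-C\phi(a-1)^2,\qquad\int_Q\phi(a-1)^2\le2\Sigma .
\end{equation}

{\it Step 2: Lower bound.}
Take $\psi_j$ from Lemma \ref{le-test}, and let $I_j=\int_Q\chi\,\cU:X_j$.
By periodicity $\int_Q\tr X_j=0$. Also $\tr X_j\ge\ln f_j$, $\ln f_j\to\ln f$ in $L^1$, and $\int_Q(f-1)=0$. Thus
\begin{gather*}
\int_Q\omega(X_j)=-\int_Q\ln f_j\to\int_Q\omega(f-1),\\
-\int_Q\chi\tr X_j\ge\int_Q(1-\chi)\ln f_j\to-\int_Q\chi(f-1)-\int_Q(1-\chi)\omega(f-1).
\end{gather*}
Apply \eqref{point} to $X_j$. Its second lower bound is integrable and independent of $j$, so Fatou's lemma applies.
With \eqref{fprop} and \eqref{coer} we obtain
\begin{align}
\liminf I_j&\ge\int_Q\chi\big(\Gamma(r,f)-(f-1)-C\delta h-Ck\big)-\int_Q(1-\chi+C\delta)\,\omega(f-1)\notag\\
&\ge\frac{\gamma-1}2\int_Q\chi h-C\int_Q\big((1-\chi+\delta)h+k\big)-C\Sigma .\label{low}
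\end{align}

{\it Step 3: Upper bound.}
Testing the equation with $\chi\nabla\psi_j\in C_c^1(Q)$ gives
\begin{equation}\label{tested}
I_j=-\int_Q(\cU\nabla\chi+\chi\mathcal F)\cdot\nabla\psi_j .
\end{equation}
We have $|\cU|\lesssim|r-1|+h+\rho|\bw-\bar\bw|+k\lesssim\sqrt{f(h+k)}+k$ and $1+\rho\lesssim f$.
For the last term $k$ we use $|\nabla\chi||\nabla\psi_j|\lesssim R^{1/2}$, and for the others Cauchy's inequality. This gives
\[
|I_j|\lesssim R^{-\frac12}\int_Q\big(f|\nabla\psi_j|^2+h\big)+R^{\frac12}\int_Q\Big(k+\frac{|\mathcal F|^2}{1+\rho}\Big).
\]
By Lemma \ref{le-test} and \eqref{fprop}, $\limsup\int_Qf|\nabla\psi_j|^2\lesssim\int_Qh$.
Comparison with \eqref{low} and \eqref{Sig} proves \eqref{local}.
\end{pf}

We return to the variables $(t,x)$. Let $(\rho,\bu)$ and $(\bar\rho,\bar\bu)$ both solve the continuity equation, and suppose that
\begin{equation}\label{diff}
\partial_t(\rho\bu-\bar\rho\bar\bu)+\nabla\cdot(\rho\bu\otimes\bu-\bar\rho\bar\bu\otimes\bar\bu)+\nabla\big(p(\rho)-p(\bar\rho)\big)=\FF .
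\end{equation}
Define the relative energies and the low-frequency part of the difference by
\[
\cH=\int h(\rho|\bar\rho),\quad\cK=\int\rho|\bu-\bar\bu|^2,\quad\cE=\cH+\tfrac12\cK,\quad
\cL_N=\int_{|\xi|\le N}\big|\widehat{\rho-\bar\rho}\big|^2d\xi .
\]

\begin{proposition}[Potential energy controlled by kinetic energy]\label{pr-key}
There are $\delta\in(0,\frac14)$ and $L,C\ge1$ with the following property. Let $N>0$ and let $I$ be a time interval of length $L/N$.
If $|\bar\rho-1|+|\bar\bu|\le\delta$ and $N^n\cH\le\delta$ on $I$, then
\[
\frac1{|I|}\int_I\cH\,dt\le\frac18\sup_I\cH+\frac C{|I|}\int_I\Big(\cK+\frac1{N^2}\int\frac{|\FF|^2}{1+\rho}\Big)dt+C\sup_I\cL_N .
\]
\end{proposition}
\begin{pf}
Let $\ell=R/N$ and $L=\sqrt\gamma R^2$. Set $t=\inf I+\sqrt\gamma\,\ell z_0$, $x=\ell z'$, and
$(\bw,\bar\bw)=\sqrt\gamma(\bu,\bar\bu)$. Then $\operatorname{div}_z\cU=\mathcal F:=(0,\gamma\ell\FF)$ in $(0,R)\times\R^n$, and
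\[
\widetilde H(z_0):=\int h\,dz'\approx\ell^{-n}\cH\le\delta .
\]
So Lemma \ref{le-local} applies, with $C\delta$ in place of $\delta$, on every spatial translate of $Q$.
Integrate \eqref{local} over all these translates and divide by $R^d$. Since $\int_Q(1-\chi)\lesssim R^{d-1/2}$, we get
\[
\frac1R\int_0^R\widetilde H\lesssim(\delta+R^{-\frac12})\sup\widetilde H
+R^{-\frac12}\int_0^R\!\!\int\Big(k+\frac{|\mathcal F|^2}{1+\rho}\Big)+\sup_{z_0}\|\mathbf 1_{[0,1]^n}*\varsigma\|^2,
\]
where $\varsigma=\rho-\bar\rho$ as a function of $z'$. Write $\varsigma=\varsigma_1+\varsigma_2$ with
$\|\varsigma_1\|^2+\|\varsigma_2\|_{L^1}\lesssim\widetilde H$. The Fourier transform of $\mathbf 1_{[0,1]^n}$ is in $L^2$ and is bounded by
$\min\{1,C/|\eta|\}$. Hence
\[
\|\mathbf 1_{[0,1]^n}*\varsigma\|^2\lesssim\int_{|\eta|\le R}|\hat\varsigma|^2d\eta+R^{-2}\widetilde H+\widetilde H^2
\lesssim\ell^{-n}\cL_N+(R^{-2}+\delta)\widetilde H .
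\]
Fix $R$ large and $\delta$ small, and return to the original variables.
\end{pf}

\subsection{Decay of the total energy}

\begin{lemma}[Contraction]\label{le-contr}
There are $\eta,c_0,C>0$, depending only on $n,\gamma$, with the following property.
Let $0<N\le b(T)$ and $N(1+T)\ge L$. Suppose that on $[T,T^*)$ we have
$|\bar\rho-1|+|\bar\bu|\le\delta$, $N^n\cE\le\delta$, $\cL_N\le\cL$ for a constant $\cL$, and
\begin{equation}\label{hyp}
\cE'+\frac b2\cK\le\frac{\eta N^2}b\cE,\qquad\int\frac{|\FF|^2}{1+\rho}\le3b^2\cK+\eta N^2\cE .
\end{equation}
Then
\[
\cE(t)\le Ce^{-c_0N^2(\tau(t)-\tau(T))}\cE(T)+C\cL,\qquad T\le t<T^* .
\]
\end{lemma}
\begin{pf}
Let $I=(t_0,t_1)$ have length $L/N$, with $T\le t_0<t_1<T^*$. Then $b(t_0)\le b\le2b(t_0)$ on $I$.
Put $\beta=N/b(t_0)\le1$ and $\mathcal D=\int_Ib\cK\,dt$. We have
\begin{equation}\label{step}
N^2(\tau(t_1)-\tau(t_0))\le L\beta .
\end{equation}
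If $\eta L\le\frac12$, the first inequality in \eqref{hyp} gives $\sup_I\cE\le2\cE(t_0)$ and
\begin{equation}\label{c1}
\cE(t_1)+\tfrac12\mathcal D\le(1+2\eta L\beta)\cE(t_0).
\end{equation}
It also gives $\cE(t_1)\le\cE(t)+2\eta L\cE(t_0)$ for $t\in I$. Average this over $I$ and apply Proposition \ref{pr-key}.
Since $|I|^{-1}\int_I(1+N^{-2}b^2)\cK\,dt\le3\mathcal D/\beta$, we find
\begin{equation}\label{c2}
\cE(t_1)\le(\tfrac14+C\eta)\cE(t_0)+C_1(\beta^{-1}\mathcal D+\cL),\qquad C_1\ge1 .
\end{equation}
Let $\kappa=\beta/(2C_1)$, and choose $\eta$ with $C\eta\le\frac14$ and $16LC_1\eta\le1$.
Adding $\kappa$ times \eqref{c2} to \eqref{c1} eliminates $\mathcal D$:
\[
(1+\kappa)\cE(t_1)\le(1+\tfrac34\kappa)\cE(t_0)+\kappa C_1\cL .
\]
Hence $(\cE(t_1)-4C_1\cL)_+\le e^{-\kappa/8}(\cE(t_0)-4C_1\cL)_+$.
We iterate this from $T$ and use \eqref{step}, with $c_0=1/(16C_1L)$.
On a last incomplete interval $\cE$ at most doubles.
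\end{pf}

\begin{proposition}\label{pr-energy}
Every admissible weak solution satisfies $E(t)\to0$. If $\sigma_0,\mm_0\in L^1$, then $E\le C\tau^{-n/2}$, with $C$ as in Theorem \ref{th-weak}.
\end{proposition}
\begin{pf}
Take $(\bar\rho,\bar\bu)=(1,\boldsymbol0)$, so that $\cE=E$ and $\FF=-b\rho\bu$. Then \eqref{hyp} follows from \eqref{ei}.
Let $N\le\mu/2$ and $N^nE_0\le\delta$. By Lemma \ref{le-low}(i) we may take
\[
\cL=C\int_{|\xi|\le N}\big(|\hat\sigma_0|+|\hat{\mm}_0|+E_0\big)^2d\xi .
\]
Lemma \ref{le-contr} gives $\limsup E\le C\cL$, and $\cL\to0$ as $N\to0$.

For integrable data, $\cL\lesssim N^n$. Given a large $T$, define $t$ by $\tau(t)=2\tau(T)$, and put $N^2=A/\tau(T)$.
Here the constant $A$ is chosen so that $Ce^{-c_0A}\le2^{-n/2-1}$, with $C$ from Lemma \ref{le-contr}.
Since $\tau(T)\le1+T/\mu$, all the conditions on $N$ hold for large $T$. We obtain
\[
\tau(t)^{\frac n2}E(t)\le\tfrac12\tau(T)^{\frac n2}E(T)+C .
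\]
Iteration shows that $\tau^{n/2}E$ is bounded.
\end{pf}

\section{Time-weighted energy method for smooth solutions}\label{sec-smooth}

Let $\varpi=\frac{\gamma-1}2$ and $v=(\rho^\varpi-1)/\varpi$. With a force $\rho\ff$ added to the momentum equation, \eqref{Euler} becomes the symmetric system
\begin{equation}\label{sym}
\begin{cases}
\partial_tv+\bu\cdot\nabla v+(1+\varpi v)\nabla\cdot\bu=0,\\
\partial_t\bu+\bu\cdot\nabla\bu+(1+\varpi v)\nabla v+b\bu=\ff .
\end{cases}
\end{equation}
Fix an integer $s>\frac n2+1$, and write $V_k=\|D^kv\|$, $U_k=\|D^k\bu\|$. We use the Moser inequalities \cite{M}
\begin{align*}
\|[D^k,g_1]\nabla g_2\|&\lesssim\|\nabla g_1\|_{L^\infty}\|D^kg_2\|+\|\nabla g_2\|_{L^\infty}\|D^kg_1\|,\\
\|D^k(g_1\nabla g_2)\|&\lesssim\|g_1\|_{L^\infty}\|D^{k+1}g_2\|+\|g_2\|_{L^\infty}\|D^{k+1}g_1\|,
\end{align*}
and $\|D^k\sigma\|\lesssim V_k$ when $\|v\|_{L^\infty}$ is small. The computations at top order are justified by mollification, as usual.

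\subsection{High-order estimates}

\begin{proposition}\label{pr-smooth}
There is $\alpha_1>0$ with the following property. Let $(v,\bu)\in C([T,T^*);H^s)$ solve \eqref{sym}, with
$\|(v,\bu)\|_{H^s}\le\alpha_1$ and $\ff\in L^\infty(T,T^*;H^s)$.

{\rm(i)} With constants independent of $T$ and $T^*$,
\begin{equation}\label{s1}
\|(v,\bu)(t)\|_{H^s}^2\lesssim\|(v,\bu)(T)\|_{H^s}^2+\int_T^t\|\ff\|_{H^s}^2\frac{dt'}{b},
\end{equation}
and, if $T\ge4/\mu$,
\begin{equation}\label{s2}
b(t)\|\bu(t)\|_{H^{s-1}}\lesssim b(T)\|\bu(T)\|_{H^{s-1}}+\sup_{(T,t)}\|(v,\ff)\|_{H^s}.
\end{equation}

{\rm(ii)} If $T^*=\infty$, $V_0\lesssim\tau^{-n/4}$, and $\|\ff\|_{H^s}\lesssim e^{-c\tau}$ for some $c>0$, then \eqref{der} holds.
\end{proposition}
\begin{pf}
{\it Step 1: Differential inequalities.}
In the energy identity of order $k$, every cubic term contains a factor of $\bu$. For $1\le k\le s$ the commutator estimate gives
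\[
\frac12\frac d{dt}(V_k^2+U_k^2)+bU_k^2\le C\|\nabla\bu\|_{L^\infty}(V_k^2+U_k^2)+C\|\nabla v\|_{L^\infty}V_kU_k+\|D^k\ff\|U_k .
\]
For $k=0$ the right side is $C\|\nabla\bu\|_{L^\infty}U_0^2+C\|v\|_{L^\infty}V_1U_0+\|\ff\|U_0$.

For $k\le s-1$ let $Z_k=\int D^k\bu\cdot\nabla D^kv$. By the product estimate,
\[
\|D^k(\partial_t\bu+\nabla v+b\bu-\ff)\|+\|D^k(\partial_tv+\nabla\cdot\bu)\|\lesssim\alpha_1(V_{k+1}+U_{k+1}).
\]
Thus $Z_k'+\frac12V_{k+1}^2\lesssim b^2U_k^2+U_{k+1}^2+\|D^k\ff\|^2$. Since $b'\le b$ and $b\ge\mu$,
\[
\Big(\frac{Z_k}b\Big)'+\frac1{4b}V_{k+1}^2\le\frac Cb\big(b^2U_k^2+b^2U_{k+1}^2+\|D^k\ff\|^2\big).
\]
For a small fixed $\epsilon>0$ and $0\le k\le s$, define
\[
\Phi_k=\sum_{j=k}^s(V_j^2+U_j^2)+\frac\epsilon b\sum_{j=k}^{s-1}Z_j\approx\sum_{j=k}^s(V_j^2+U_j^2),\qquad
\Psi_k=\sum_{j=k+1}^sV_j^2+b^2\sum_{j=k}^sU_j^2 .
\]
Then $\Phi_{k+1}\lesssim\Psi_k$, $\|\nabla v\|_{L^\infty}^2\lesssim\Psi_0$, and $b\|\nabla\bu\|_{L^\infty}\lesssim\Psi_1^{1/2}$.
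Summing the inequalities above and taking $\alpha_1$ small, we get
\[
\Phi_k'+\frac cb\Psi_k\le\frac Cb\Big[(\Psi_0+\Psi_1^{1/2})\Phi_{\max\{k,1\}}+\|\ff\|_{H^s}^2\Big].
\]
For $k=0$ we use $(\Psi_0+\Psi_1^{1/2})\Phi_1\lesssim\alpha_1\Psi_0$. For $k=1$ we use
$\Psi_1^{1/2}\Phi_1\le\epsilon'\Psi_1+C_{\epsilon'}\Psi_0\Phi_1$. With a smaller $c$, this yields
\begin{equation}\label{Phi}
\Phi_k'+\frac cb\Psi_k\le a_k\Phi_k+\frac Cb\|\ff\|_{H^s}^2,
\end{equation}
where $a_0=0$, $a_1=C\Psi_0/b$, and $a_k=C(\Psi_0+\Psi_1^{1/2})/b$ for $k\ge2$.
The case $k=0$ proves \eqref{s1}.

For $k\le s-1$, the second equation of \eqref{sym} alone gives $U_k'+\frac b2U_k\le C(V_{k+1}+\|D^k\ff\|)$.
For $t\ge4/\mu$ we have $b'\le b^2/4$, and therefore
\begin{equation}\label{vel}
(bU_k)'+\frac b4(bU_k)\le Cb\,(V_{k+1}+\|D^k\ff\|).
\end{equation}
This proves \eqref{s2}.

{\it Step 2: Time weights.}
Under the assumptions of (ii), we claim that
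\begin{equation}\label{ind}
\tau^{n+k}\Phi_k+\int_T^t\tau^{n+k}\Psi_k\frac{dt'}b\lesssim\tau^{\frac n2},\qquad0\le k\le s .
\end{equation}
By \eqref{Phi}, $\int\Psi_0\,d\tau<\infty$, so $a_1\in L^1(T,\infty)$.
For $k=0$, multiply \eqref{Phi} by $\tau^n$ and use $\Phi_0\lesssim\tau^{-n/2}+\Psi_0$.
The term $C\tau^{n-1}\Psi_0/b$ is absorbed once $\tau$ is large, and has a bounded integral before that. This gives the case $k=0$.

For $k\ge1$, \eqref{Phi} implies
\[
(\tau^{n+k}\Phi_k)'+\frac cb\tau^{n+k}\Psi_k\le a_k\tau^{n+k}\Phi_k+\frac Cb\big(\tau^{n+k-1}\Psi_{k-1}+\tau^{n+k}\|\ff\|_{H^s}^2\big).
\]
By Gr\"onwall's inequality, the case $k-1$ of \eqref{ind} implies the case $k$ whenever $a_k\in L^1$. This settles $k=1$.
That case and Cauchy's inequality give
\[
\int_{2^j\le\tau\le2^{j+1}}\Psi_1^{1/2}d\tau\lesssim2^{-jn/4}.
\]
Hence every $a_k$ is integrable, and \eqref{ind} follows. In particular $V_k\lesssim\tau^{-n/4-k/2}$ for $k\le s$.

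We also note that, for $y\ge0$ and $\beta\geq0$,
\begin{equation}\label{ode}
y'+\tfrac b4y\le b\,O(\tau^{-\beta})\quad\Longrightarrow\quad y=O(\tau^{-\beta}),
\end{equation}
and likewise with $o$ in place of $O$. Indeed, $(\tau^\beta)'\le\frac b8\tau^\beta$ for large $t$, so we may apply Gr\"onwall's inequality to $\tau^\beta y$.
Now \eqref{vel} gives the second line of \eqref{der}.

The first two lines of \eqref{der} say that the rescaled functions
\begin{equation}\label{resc}
\sigma^t(y)=\tau^{\frac n2}\sigma(t,\sqrt\tau y),\qquad\bu^t(y)=b\,\tau^{\frac{n+1}2}\bu(t,\sqrt\tau y)
\end{equation}
are bounded in $H^s$ and $H^{s-1}$, respectively. The third line follows by Sobolev embedding.
\end{pf}

\subsection{Asymptotic profile}

\begin{lemma}\label{le-prof}
In the setting of Proposition \ref{pr-smooth}(ii), assume that $\hat\sigma(t,\eta/\sqrt\tau)\to Me^{-|\eta|^2}$ locally uniformly in $\eta$.
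Then \eqref{prof} holds. If $M\ne0$, all the bounds in \eqref{der} are two-sided for large $t$.
\end{lemma}
\begin{pf}
The family $\sigma^t$ is bounded in $H^s$ with $s\ge2$, and its Fourier transform converges locally uniformly.
So $\sigma^t\to MG(1,\cdot)$ in $H^1$. This proves the first part of \eqref{prof}.

The difference $\bu-\bu^*$ satisfies
\[
(\partial_t+b)(\bu-\bu^*)=\big(M\nabla G-\rho^{\gamma-2}\nabla\sigma\big)-\bu\cdot\nabla\bu+\ff-\partial_t\bu^* .
\]
Each term on the right is $o(\tau^{-n/4-1/2})$ in $L^2$. For the first we use the $H^1$ convergence and $\|\sigma\|_{L^\infty}\to0$.
For the second we use $\|\nabla\bu\|_{L^\infty}\lesssim\Phi_1^{1/2}\to0$. For the last,
\[
\|\partial_t\bu^*\|\lesssim b^{-2}(b'+\tau^{-1})\,\tau^{-\frac n4-\frac12}.
\]
Applying \eqref{ode} to $y=b\|\bu-\bu^*\|$ completes the proof of \eqref{prof}.

Thus $(\sigma^t,\bu^t)\to M(G,-\nabla G)(1,\cdot)$ in $L^2$. The lower bounds follow from the weak lower semicontinuity of the norms in \eqref{der}.
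\end{pf}

\begin{pf}[Proof of Theorem \ref{th-smooth}]
Local existence for symmetric hyperbolic systems \cite{M} and \eqref{s1} with $\ff=0$ give a global solution with
$\|(v,\bu)\|_{H^s}\le\alpha_1$. It is an admissible weak solution, so $V_0^2\lesssim E\lesssim\tau^{-n/2}$ by Proposition \ref{pr-energy}.
Now apply Proposition \ref{pr-smooth}(ii), Lemma \ref{le-low}(ii) and Lemma \ref{le-prof}.
\end{pf}

\section{Closure through a smooth comparison flow}\label{sec-close}

Let $(\rho,\bu)$ be an admissible weak solution, and fix $s>\frac n2+2$ and $J>0$.
If $\lambda>-1$, put $N=\mu$. If $\lambda=-1$, choose $N$ with $c_0N^2\ge\mu J$. In both cases
\begin{equation}\label{choiceN}
e^{-c_0N^2\tau}\lesssim(1+t)^{-J}.
\end{equation}
Constants may now depend on $N$ and $s$. Let $\Pi$ be a Fourier multiplier whose symbol is real, even, smooth,
compactly supported, and equal to $1$ for $|\xi|\le N$. It maps $L^1+L^2$ into every $H^k$.

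\subsection{Construction and relative energy}

For a time $T$ to be chosen, we define $(\bar\rho,\bar\bu)$ by
\begin{equation}\label{comp}
\begin{cases}
\partial_t\bar\sigma+\nabla\cdot\bar\mm=0,\\
\partial_t\bar\mm+\nabla\bar\sigma+b\bar\mm+\nabla\cdot\bar S=\Pi\nabla\cdot(\bar S-S),\\
(\bar\sigma,\bar\mm)(T)=\Pi(\sigma,\mm)(T).
\end{cases}
\end{equation}
Here $\bar\sigma,\bar\mm,\bar S,\bar v$ are formed from $(\bar\rho,\bar\bu)$, and $S\in L^\infty(0,\infty;L^1)$ is given.
This is the system \eqref{sym} with
\[
\ff=\bar\rho^{-1}\Pi\nabla\cdot(\bar S-S).
\]
On a small ball of $H^s$, the map $(\bar v,\bar\bu)\mapsto\ff$ is bounded into $H^s$ and Lipschitz in the $L^2$ norm, uniformly in $t$.
So the usual iteration \cite{M} gives a local $H^s$ solution for small data, which continues as long as its $H^s$ norm stays small.

By \eqref{cons} and \eqref{comp}, the difference $(\sigma-\bar\sigma,\mm-\bar\mm)$ solves the linearized system with source
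$(\Pi-1)\nabla\cdot(S-\bar S)$. For $|\xi|\le N$ both this source and the data vanish. Hence
\begin{equation}\label{same}
\hat{\bar\sigma}(t,\xi)=\hat\sigma(t,\xi)\quad\text{for }|\xi|\le N,\qquad\text{that is,}\qquad\cL_N=0 .
\end{equation}

Put $\tilde\bu=\bu-\bar\bu$. The relative energy inequality reads
\begin{equation}\label{rel}
\cE'+b\cK\le-\int\nabla\bar\bu:\big(\rho\tilde\bu\otimes\tilde\bu+(\gamma-1)h(\rho|\bar\rho)\Id\big)-\int\rho\tilde\bu\cdot\ff .
\end{equation}
We recall its derivation (cf.\ \cite{D,LT}). With $\zeta=h'(\bar\rho)$,
\[
\cE=E-\int\mm\cdot\bar\bu+\frac12\int\rho|\bar\bu|^2-\int\big(\zeta(\rho-\bar\rho)+h(\bar\rho)\big).
\]
Test \eqref{Euler} with $\bar\bu$ and $\frac12|\bar\bu|^2-\zeta$. These functions and their first derivatives lie in $L^2\cap L^\infty$, so they are allowed by density.
Together with \eqref{ei}, this gives
\[
\cE'\le-\int\rho\tilde\bu\cdot(b\bu+\partial_t\bar\bu+\bu\cdot\nabla\bar\bu)
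-\int\big((p(\rho)-p(1))\nabla\cdot\bar\bu+(\rho-\bar\rho)\partial_t\zeta+\mm\cdot\nabla\zeta\big).
\]
Now insert
\[
\partial_t\bar\bu+\bar\bu\cdot\nabla\bar\bu=\ff-\nabla\zeta-b\bar\bu,\qquad
\partial_t\zeta=-\bar\bu\cdot\nabla\zeta-p'(\bar\rho)\nabla\cdot\bar\bu,\qquad\bar\rho\nabla\zeta=\nabla p(\bar\rho).
\]
Since $p(\rho)-p(\bar\rho)-p'(\bar\rho)(\rho-\bar\rho)=(\gamma-1)h(\rho|\bar\rho)$, we obtain \eqref{rel}.

\subsection{Proofs of the large-data theorems}

\begin{pf}[Proof of Theorem \ref{th-reg}]
Let $0<\alpha_0\ll\alpha\ll1$ be constants to be fixed.

{\it Step 1: The starting time.}
By Proposition \ref{pr-energy} there is $T_1\ge4/\mu$ with $b(T_1)\ge N$, $N(1+T_1)\ge L$ and $E(T_1)\le\alpha_0^2$.
By \eqref{ei}, $\int_{t\ge T_1}b^2K\,d\tau\le\alpha_0^2$. So we can choose $T\ge T_1$ with
\[
\tau(T)\le\tau(T_1)+1,\qquad b(T)^2K(T)\le\alpha_0^2 .
\]
Splitting $\R^n$ into $\{\rho\le4\}$ and $\{\rho>4\}$ gives
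$\|\Pi\sigma\|_{H^s}\lesssim\sqrt E+E$ and $\|\Pi\mm\|_{H^s}\lesssim\sqrt K(1+\sqrt E)$.
By \eqref{hfacts}, $\cE\lesssim E+\|(\bar v,\bar\bu)\|_{H^s}^2$ whenever the last norm is small. Thus, at time $T$,
\begin{equation}\label{start}
\|(\bar v,\bar\bu)\|_{H^s}+b\|\bar\bu\|_{H^s}+\sqrt{\cE}\lesssim\alpha_0 .
\end{equation}

{\it Step 2: Contraction.}
Assume that on $[T,T^*)$
\begin{equation}\label{boot}
\|(\bar v,\bar\bu)\|_{H^s}+b\|\bar\bu\|_{H^{s-1}}\le\alpha .
\end{equation}
Then $\cE\lesssim\alpha^2$ and $b\|\bar\bu\|_{W^{1,\infty}}\lesssim\alpha$. We have the identity
\begin{align*}
S-\bar S={}&\rho\tilde\bu\otimes\tilde\bu+(\gamma-1)h(\rho|\bar\rho)\Id
+\rho(\tilde\bu\otimes\bar\bu+\bar\bu\otimes\tilde\bu)\\
&+(\rho-\bar\rho)\big(\bar\bu\otimes\bar\bu+(\gamma-1)h'(\bar\rho)\Id\big).
\end{align*}
If $e=h(\rho|\bar\rho)+\rho|\tilde\bu|^2$, then $|\rho-\bar\rho|+\rho|\tilde\bu|\lesssim\sqrt e+e$ by \eqref{hfacts}. Therefore
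\begin{equation}\label{force}
\|\ff\|_{H^s}\lesssim\|S-\bar S\|_{L^1}\lesssim\alpha\sqrt{\cE},\qquad
\int\rho|\ff|^2\lesssim\|\ff\|^2+\cE\|\ff\|_{L^\infty}^2\lesssim\alpha^2\cE .
\end{equation}
So \eqref{rel} and Cauchy's inequality give
\[
\cE'+\frac b2\cK\le\frac{C\alpha}b\cE .
\]
The force in \eqref{diff} is $\FF=-b\rho\tilde\bu-b(\rho-\bar\rho)\bar\bu-\bar\rho\ff$.
Since $(\rho-\bar\rho)^2/(1+\rho)\lesssim h(\rho|\bar\rho)$,
\[
\int\frac{|\FF|^2}{1+\rho}\le3b^2\cK+C\alpha^2\cE .
\]
Fix $\alpha\le\alpha_1$ so small that all hypotheses of Lemma \ref{le-contr} hold. By \eqref{same} we may take $\cL=0$.
With \eqref{start} and \eqref{force} we obtain
\begin{equation}\label{exp}
\cE(t)+\|\ff(t)\|_{H^s}^2\lesssim\alpha_0^2\,e^{-c_0N^2(\tau(t)-\tau(T))}.
\end{equation}

{\it Step 3: Closure.}
By \eqref{start}, \eqref{exp} and Proposition \ref{pr-smooth}(i), the left side of \eqref{boot} is at most $C\alpha_0$,
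with $C$ independent of $T$ and $T^*$. Choose $\alpha_0$ with $C\alpha_0\le\alpha/2$.
By continuity the solution of \eqref{comp} is global, and \eqref{exp} holds for all $t\ge T$.
In view of \eqref{choiceN}, this proves \eqref{reg}.

Finally, let the data be integrable. We have $\bar\sigma^2\lesssim h(\rho)+h(\rho|\bar\rho)$ pointwise.
Proposition \ref{pr-energy} and \eqref{exp} then give $\|\bar v\|\lesssim\tau^{-n/4}$, so Proposition \ref{pr-smooth}(ii) applies.
By \eqref{same} and Lemma \ref{le-low}(ii), Lemma \ref{le-prof} applies too.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th-weak}]
The first bound in \eqref{main1} is Proposition \ref{pr-energy}. Apply Theorem \ref{th-reg} with $s=[\frac n2]+3$ and $J=\frac n2+4$.
Since $b,\tau\lesssim1+t$, we have $\cE=o(b^{-2}\tau^{-n/2-1})$. By \eqref{hfacts}, every vector field $\bw$ satisfies
\begin{equation}\label{weight}
\int|\sigma||\bw|^2\lesssim\sqrt H\,\|\bw\|\,\|\bw\|_{L^\infty}+H\|\bw\|_{L^\infty}^2 .
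\end{equation}
The fields $\bw=\bar\bu,\ \bu^*,\ \bar\bu-\bu^*$ obey
$\|\bw\|+\|\bw\|_{L^\infty}\lesssim b^{-1}\tau^{-n/4-1/2}$. For each of them,
\[
\int\rho|\bw|^2=\|\bw\|^2+O(b^{-2}\tau^{-\frac{3n}4-1}).
\]
Taking $\bw=\bar\bu$ and using $K\le2\cK+2\int\rho|\bar\bu|^2$ gives the second bound in \eqref{main1} for $t\ge T$.
For $t\le T$ we use $K\le2E_0$. By Proposition \ref{pr-energy}, $T$ is bounded in terms of the quantities listed in the theorem, and hence so are all the constants.

Taking $\bw=\bar\bu-\bu^*$ and using \eqref{prof} gives the second part of \eqref{main2}.
The first part follows from $h(\rho|\rho^*)\lesssim h(\rho|\bar\rho)+|\bar\rho-\rho^*|^2$.

For \eqref{main3}, write $h(\rho)=h(\rho^*)+h(\rho|\rho^*)+h'(\rho^*)(\rho-\rho^*)$.
By \eqref{main2} and \eqref{hfacts}, the integrals of the last two terms are $o(\tau^{-n/2})$.
Also $\int h(\rho^*)=(\frac12+o(1))M^2\|G\|^2$. For the velocity we take $\bw=\bu^*$ above. It remains to note that
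\[
\|G\|^2=(8\pi\tau)^{-\frac n2},\qquad\|\nabla G\|^2=\frac n{4\tau}(8\pi\tau)^{-\frac n2}.
\]
\end{pf}

\section{Arbitrary data: dissipative solutions}\label{sec-diss}

The restarting argument in Step 2 below is the one used by Feireisl, J\"ungel and Luk\'a\v cov\'a-Medvid'ov\'a \cite{FJL}
to obtain a small defect for the undamped system.

\medskip
\begin{pf}[Proof of Theorem \ref{th-diss}]
{\it Step 1: Existence.}
Let $\Omega_j$ be the torus $[-j,j]^n$, and let $Y_j$ be the space of trigonometric vector fields on $\Omega_j$ with frequencies $|\xi|\le j$.
For $\varphi\in C_c^\infty(\R^n)$, the Fourier partial sums $\varphi_j\in Y_j$ satisfy
$\|\varphi_j-\varphi\|_{W^{1,\infty}\cap H^1(\Omega_j)}\to0$.

Multiply $(\sigma_0,\mm_0)$ by a cut-off function with values in $[0,1-1/j]$, and mollify.
This gives smooth data on $\Omega_j$ with positive density, converging to the given data.
Their energy is at most $E_0$, by convexity in $(\rho,\mm)$.
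Project the velocity orthogonally onto $Y_j$ in the $L^2$ space weighted by this density.

We seek $\bu_j(t)\in Y_j$, with $\rho_j$ solving the continuity equation, such that for all $\varphi\in Y_j$
\[
\frac d{dt}\int_{\Omega_j}\rho_j\bu_j\cdot\varphi
=\int_{\Omega_j}\big(\rho_j\bu_j\otimes\bu_j+p(\rho_j)\Id\big):\nabla\varphi-\int_{\Omega_j}\big(b\rho_j+j^{-1}\big)\bu_j\cdot\varphi .
\]
Since $Y_j$ is finite-dimensional, the method of characteristics and a contraction argument give a local smooth solution.
It satisfies
\[
E_j'+bK_j+j^{-1}\|\bu_j\|^2=0 .
\]
Thus $\bu_j\in L^2_tC^k_x$ for every $k$. So $\rho_j$ stays smooth and bounded away from $0$ on bounded time intervals,
$K_j$ controls $\bu_j$, and the solution is global.

Uniformly in $j$ and $t$, the pair $(\sigma_j,\mm_j)$ is bounded in $L^1+L^2$ and in $L^{2\gamma/(\gamma+1)}_{\rm loc}\cap L^1_{\rm loc}$ in its second component,
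$\rho_j$ is bounded in $L^\gamma_{\rm loc}$, and $S_j$ is bounded in $L^1$. Also $j^{-1}\bu_j\to0$ in $L^2_{t,x}$.
Along a subsequence, $(\rho_j,\mm_j)\to(\rho,\mm)$ in $C_{\rm loc}([0,\infty);\mathcal D')$, and $E_j\to\mathsf E$ pointwise by Helly's theorem.
We may also assume the weak-$*$ convergences, as measures,
\[
\rho_j\bu_j\otimes\bu_j\rightharpoonup\rho\bu\otimes\bu+\fR_1,\qquad h(\rho_j)\rightharpoonup h(\rho)+\mathfrak h .
\]
By convexity, $\fR_1\ge0$ and $\mathfrak h\ge0$. For a.e.\ $t$, the mass of $\frac12\tr\fR_1+\mathfrak h$ is at most $\mathfrak D:=\mathsf E-E$.
By lower semicontinuity, $E\le\mathsf E\le E_0$ at every time, and $\mathsf E'+bK\le0$.
With $\fR=\fR_1+(\gamma-1)\mathfrak h\Id$ we obtain a dissipative solution. The construction works from any initial time.

{\it Step 2: Small defect.}
Start such a solution at a time $t_i$, with $t_0=0$. The function $E$ is lower semicontinuous in $t$, and $\mathsf E\le E(t_i)$.
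Hence $\mathfrak D(t)\to0$ as $t\downarrow t_i$, and
\[
t_{i+1}:=\inf\{t>t_i:\ \mathfrak D(t)>\vartheta(t)\}>t_i .
\]
If $t_{i+1}=\infty$, we stop. Otherwise $\mathfrak D(t_{i+1})\ge\vartheta(t_{i+1})$, because $\mathsf E$ is nonincreasing and $E$ is lower semicontinuous.
We then restart from $(\rho,\mm)(t_{i+1})$, which lowers $\mathsf E$ by at least $\vartheta(t_{i+1})$.
Since $\sum_{i\ge1}\vartheta(t_i)\le E_0$, the times $t_i$ have no finite accumulation point.
The concatenated solution satisfies \eqref{defect}.

{\it Step 3: Decay.}
Consider any dissipative solution satisfying \eqref{defect}, and put $\mathfrak D_1=\mathfrak D+\vartheta$.
Then $\vartheta'=-4b\vartheta\le-2b\mathfrak D_1$, so
\[
(E+\mathfrak D_1)'+b(K+2\mathfrak D_1)\le0 .
\]
Add $2\mathfrak D_1$ to $K$ and $\cK$, and hence $\mathfrak D_1$ to $E$ and $\cE$. Replace $S$ by $S+\fR$ and $E_0$ by $E_0+1$.
Then \eqref{ei} holds as before, and the mass of $\fR$ is bounded by a constant times the new $K$, or the new $\cK$.
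The stress enters the proofs in three places only.

(a) After rescaling, the right side of \eqref{tested} acquires the term $-\int_Q(\chi X_j+\nabla\chi\otimes\nabla\psi_j):d\fR$,
where $\fR$ occupies the spatial block. Since $X_j\ge-\Id$ and $\fR\ge0$, this term is at most $CR^{1/2}\tr\fR(Q)$.
Only an upper bound for $I_j$ is needed. So Proposition \ref{pr-key} holds with the new $\cK$.

(b) Lemma \ref{le-low}, the construction \eqref{comp} and the estimate \eqref{force} use $S$ only through $L^1$ norms.
These are replaced by total variation norms, which obey the same bounds.

(c) The right side of \eqref{rel} acquires the term $-\int\nabla\bar\bu:d\fR\lesssim\|\nabla\bar\bu\|_{L^\infty}\cE$.
It has the same bound as the first term there.

The proofs of Theorems \ref{th-reg} and \ref{th-weak} are otherwise unchanged. The added quantity $\mathfrak D_1\le2\vartheta$
is negligible in their conclusions.
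\end{pf}

\begin{appendices}
\section{Low frequencies}

\begin{lemma}\label{le-low}
Let $(\rho,\bu)$ be an admissible weak solution.

{\rm(i)} For a.e.\ $|\xi|\le\mu/2$ and all $t\ge0$,
\[
|\hat\sigma(t,\xi)|\lesssim|\hat\sigma_0(\xi)|+|\hat{\mm}_0(\xi)|+E_0 .
\]

{\rm(ii)} If $\sigma_0,\mm_0\in L^1$ and $E(t)\to0$, then $\hat\sigma(t,\eta/\sqrt\tau)\to Me^{-|\eta|^2}$ locally uniformly in $\eta$.
\end{lemma}
\begin{pf}
The Fourier transform of \eqref{cons} is a linear system of ordinary differential equations with values in $L^2_{\rm loc}$.
For a.e.\ $\xi$, the function $y(t)=\hat\sigma(t,\xi)$ therefore solves
\[
y''+by'+|\xi|^2(y+q)=0,\qquad y(0)=\hat\sigma_0,\qquad y'(0)=-i\xi\cdot\hat{\mm}_0,
\]
where $q=\xi\cdot\hat S\xi/|\xi|^2$ satisfies $|q|\lesssim E$. Let
\[
g(t)=\int_t^\infty\exp\Big(-\int_t^{t'}b\Big)dt',\qquad\Theta(t)=\int_0^tg .
\]
Then $g'=bg-1$ and $g\le1/b\le1/\mu$. From $1\le b(t')/b(t)\le(1+t')/(1+t)$ for $t'\ge t$ and dominated convergence, $bg\to1$.
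Hence $\Theta/\tau\to1$. The function $z=y+gy'$ satisfies $z'=-|\xi|^2g\,(z-gy'+q)$, so
\begin{equation}\label{duh}
z(t)=e^{-|\xi|^2\Theta(t)}z(0)+\int_0^t|\xi|^2g\,e^{-|\xi|^2(\Theta(t)-\Theta(t'))}(gy'-q)\,dt' .
\end{equation}

Put $Y=\sup_{[0,t]}|y|$. Integrating the equation for $y'$ gives
\begin{equation}\label{yprime}
\sup_{[0,t]}|y'|\le|\xi||\hat{\mm}_0|+\mu^{-1}|\xi|^2(Y+CE_0).
\end{equation}
The kernel in \eqref{duh} has integral at most $1$. Thus, for $|\xi|\le\mu/2$,
\[
Y\le|z(0)|+2\mu^{-1}\sup_{[0,t]}|y'|+CE_0\le C(|\hat\sigma_0|+|\hat{\mm}_0|+E_0)+\tfrac12Y .
\]
This proves (i).

For integrable data, \eqref{yprime} now gives $|y'|\lesssim|\xi|$. By \eqref{duh},
\begin{equation}\label{last}
\big|y(t)-e^{-|\xi|^2\Theta(t)}\hat\sigma_0(\xi)\big|\lesssim|\xi|+|\xi|^2\int_0^t(|\xi|+E)\frac{dt'}b .
\end{equation}
Take $\xi=\eta/\sqrt\tau$ with $\eta$ bounded. The right side tends to $0$ because $E\to0$ and $\tau\to\infty$.
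Since $\hat\sigma_0$ is continuous and $\hat\sigma_0(0)=M$, (ii) follows.
\end{pf}

\begin{remark}\label{rem-no}
The proof of \eqref{last} uses only that $b$ is positive and nondecreasing. If $\lambda<-1$, then $\tau$ and $\Theta$ are bounded.
For $M\ne0$, \eqref{last} gives $|\hat\sigma(t,\xi)|\ge|M|/2$ on a fixed ball, for all $t$.
The $L^2$ norm of $\hat\sigma$ on that ball is at most $C(\sqrt H+H)$. So $\int h(\rho)$ stays bounded away from zero.
\end{remark}
\end{appendices}

\end{document}
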